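\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\DMF}{\operatorname{DMF}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sg}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Df}{\mathrm{D}^{\mathrm{f}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Wide}{\operatorname{Wide}}
\newcommand{\Widefd}{\operatorname{Wide}^{\mathrm{fd}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\m}{\mathfrak{m}}
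\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kos}{/\!\!/}

\begin{document}

\title{Thick subcategories of matrix factorizations over Golod singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Q,\m)$ be a singular Golod local ring, and let $W\in\m^2$ be a
non-zero-divisor such that $R=Q/(W)$ has an isolated singularity. We classify
all thick subcategories of the matrix factorization category $\DMF(Q,W)$ and of
the singularity category $\Dsg(R)$, with no tensor condition, in terms of
$\bZ/2$-graded modules over a free algebra. The answer does not depend on $W$,
and it depends on $Q$ only through the residue field and the total Betti number.
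As an application, we determine the lattice of thick subcategories of the
singularity category of every isolated singularity of codepth at most three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A classification of thick subcategories tells us which objects of a
triangulated category can be built from which. For singularity categories of
commutative rings, the classifications known to us are all given by supports.
Takahashi treated hypersurfaces \cite{Ta1}, where the support is a subset of the
singular locus, and later extended the result to rings whose localizations are
dominant \cite{Ta2}. Kobayashi and Mifune recently showed that Golod local rings
are dominant \cite{KM}. Stevenson treated complete intersections \cite{St},
where the support lies in a projective bundle; see also \cite{CI,LP}.

Hypersurfaces and complete intersections are cut out of a regular ambient space.
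Hirano \cite{Hi} allowed the ambient space to be singular. For a Landau-Ginzburg
model $(X,L,W)$, he used the relative singular locus to classify those thick
subcategories of $\DMF(X,L,W)$ which are stable under tensoring with
$\DMF(X,L,0)$. When $X$ is singular, this stability is a real restriction. Here
we remove it when the zero scheme of $W$ has isolated singularities and $X$ has
Golod singularities. Golod rings include rational surface singularities,
Cohen--Macaulay rings of minimal multiplicity, and all rings of codepth two that
are not complete intersections. It turns out that supports have to be replaced
by representations of a free algebra.

\subsection{Wide subcategories over free algebras}
We first introduce the lattices which appear in our results. Let $k$ be a field
and $a\geq1$ an integer. Consider the $\bZ/2$-graded free algebra
\[
F_a:=k\langle x_1,\dots,x_a,\ y_1,\dots,y_{a-1}\rangle,
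\qquad x_i\text{ even},\quad y_j\text{ odd}.
\]
Its finitely presented $\bZ/2$-graded left modules form an abelian category. We
call a non-empty full subcategory {\it wide} if it is closed under kernels,
cokernels, extensions and the parity shift. Denote by $\Wide F_a$ the lattice of
wide subcategories, and by $\Widefd F_a$ the sublattice of those consisting of
finite dimensional modules. We set
\[
\bL_a:=\bigl(\{0\}\times\Widefd F_a\bigr)\cup\bigl(\{1\}\times\Wide F_a\bigr)
\ \subseteq\ \{0,1\}\times\Wide F_a,
\]
with the product order. By a theorem of Ringel \cite{Ri}, taking simple objects
identifies $\Widefd F_a$ with the set of {\it semibricks} stable under the parity
shift. A semibrick is a set of isomorphism classes of finite dimensional modules
whose endomorphism rings are division rings, with no non-zero maps between
distinct members.

\subsection{Main results}
For a local ring $Q$, let $K^Q$ be the Koszul complex on a minimal generating
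set of the maximal ideal, and put
\[
a(Q):=\sum_{i\text{ odd}}\dim_kH_i(K^Q).
\]
If $Q$ is singular, this is half of the total Betti number of $\widehat Q$ in a
minimal Cohen presentation. We write $\Thick\cT$ for the lattice of thick
subcategories of $\cT$. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $(Q,\m,k)$ be a singular Golod local ring, and let $W\in\m^2$ be a
non-zero-divisor such that $R:=Q/(W)$ has an isolated singularity. With
$a:=a(Q)$, there are isomorphisms of lattices
\[
\Thick\Dsg(R)\cong\bL_a,\qquad \Thick\DMF(Q,W)\cong\Widefd F_a.
\]
\end{thm}

The first isomorphism records whether the subcategory contains an object of
infinite projective dimension over $Q$, and which $F_a$-modules are generated by
the $2$-periodic versions of the modules $\Ext_R(M,k)$. In the situation of
Theorem \ref{intro main}, the only thick subcategories of $\DMF(Q,W)$ covered by
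\cite[Theorem 1.1]{Hi} are zero and the whole category. For $a=1$ we recover the
classification for complete intersections of codimension two. For $a\geq2$ the
lattices are not distributive, so they cannot be described by supports (Example
\ref{example}). A version for schemes is given in Corollary \ref{global}.

The independence of the potential holds over every local ring.

\begin{thm}[Theorem \ref{independence}]
Let $(Q,\m)$ be any local ring, and let $W,W'\in\m^2$ be non-zero-divisors
defining isolated singularities. Then
\[
\Thick\Dsg(Q/(W))\cong\Thick\Dsg(Q/(W')),\qquad
\Thick\DMF(Q,W)\cong\Thick\DMF(Q,W').
\]
\end{thm}

The {\it codepth} of a local ring is its embedding dimension minus its depth.
Theorem \ref{intro main} supplies the one case in codepth at most three where
supports are not enough.

\begin{thm}[Theorem \ref{codepth three}]\label{intro three}
Let $R$ be a singular local ring of codepth $c\leq3$ with an isolated
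singularity and residue field $k$. Then $\Thick\Dsg(R)$ is isomorphic to
\begin{itemize}
\item[$(1)$] the lattice of specialization-closed subsets of
$\mathbb P^{c-1}_k$, if $R$ is a complete intersection;
\item[$(2)$] the lattice $\bL_a$ with $a=\dim_kH_1(K^R)-1$, if $R$ is not a
complete intersection and $\widehat R\cong Q/(W)$ for a local ring $(Q,\m)$ and a
non-zero-divisor $W\in\m^2$;
\item[$(3)$] the lattice with two elements, otherwise.
\end{itemize}
\end{thm}

There is no assumption on the characteristic, and the rings need not contain a
field. We prove the three theorems for arbitrary singularities, for the
subcategories of objects supported at the closed point. We do not determine how
these local lattices glue along a singular locus of positive dimension, and for
a general ambient ring we obtain the independence of $W$ but no explicit lattice.

Several ideas in the proofs come from earlier work. The passage to the Koszul
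complex and its Koszul dual follows Carlson and Iyengar \cite{CI}. Elagin and
Lunts \cite{EL} used graded free algebras to study rings with square-zero maximal
ideal, and Lemma \ref{free truncation} is their observation. The gluing argument
in Proposition \ref{dual classification} is a case of the local-global principle
of \cite{BIK}. The case division in Theorem \ref{intro three} is similar to the
one used in \cite{AINS} to study vanishing of Tor. Its Gorenstein case is a dg
analogue of Kimura's work on algebras with radical cube zero \cite{Ki}, and our
argument for it is modeled on Baer's theorem on regular modules over wild
hereditary algebras \cite{Ba}.

\subsection{Plan of the paper}
Section 2 fixes notation. In section 3 we replace a local ring by its Koszul
complex and prove the independence of the potential. Section 4 contains the form
of Koszul duality that we need. In section 5 we prove Theorem \ref{intro main},
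and in section 6 we prove Theorem \ref{intro three}.

\section{Singularity categories and matrix factorizations}

Local rings are commutative and Noetherian, and modules are left modules unless
otherwise stated. We write $\langle S\rangle$ for the thick subcategory generated
by a collection of objects $S$.

\subsection{Central actions}
Let $\cT$ be a triangulated category and $d$ an even integer. A {\bf central
element} of degree $d$ is a natural transformation $\theta:{\rm id}\to[d]$
commuting with the shift. We write $M\kos\theta$ for a cone of $\theta_M$.

\begin{lem}\label{nilpotent}
The objects on which $\theta$ is nilpotent form a thick subcategory. For every
such object $M$ we have $\langle M\kos\theta\rangle=\langle M\rangle$.
\end{lem}

\begin{proof}
Let $M'\to M\to M''\to M'[1]$ be a triangle with $\theta^n=0$ on $M'$ and $M''$.
Then $\theta^n_M$ factors through $M'[nd]$, and so $\theta^{2n}_M=0$. Closure
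under shifts and summands is clear. In the Verdier quotient by
$\langle M\kos\theta\rangle$, the morphism $\theta_M$ is both invertible and
nilpotent. Hence $M$ vanishes there.
\end{proof}

\subsection{Objects supported at the closed point}
Let $R$ be a local ring. Its singularity category is $\Dsg(R):=\Db(R)/\Perf R$,
where $\Db(R)$ is the bounded derived category of finitely generated modules.

\begin{dfn}
We denote by $\Dsg_0(R)\subseteq\Dsg(R)$ the thick subcategory of complexes which
are perfect at every non-maximal prime.
\end{dfn}

If $R$ has an isolated singularity, then $\Dsg_0(R)=\Dsg(R)$.

\begin{lem}\label{torsion}
Every element $x$ of the maximal ideal of $R$ acts nilpotently on every object
of $\Dsg_0(R)$.
\end{lem}

\begin{proof}
After passing to a high syzygy and shifting, the object is a module $N$ which is
free at every non-maximal prime. Choose an exact sequence
$0\to N'\to R^b\to N\to0$. Since $\Ext^1_R(N,N')$ has finite length, some $x^n$
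kills the class of this sequence. Then $x^n\cdot{\rm id}_N$ factors through $R^b$.
\end{proof}

For the derived matrix factorization category $\DMF(X,L,W)$ we refer to
\cite[Section 2]{Hi}. For a local ring $Q$, the category $\DMF(Q,W)$ is the
homotopy category of matrix factorizations of $W$ by finite free $Q$-modules. We
use these categories only through the following result.

\begin{thm}[{\cite[Theorem 1]{Or2}, \cite[Theorem 2.7]{EP}}]\label{cokernel}
Let $X$ be a separated Noetherian scheme with an ample family of line bundles,
and let $W\in\Gamma(X,L)$ be a non-zero-divisor with zero scheme $X_0$. The
cokernel functor identifies $\DMF(X,L,W)$ with the thick subcategory of
$\Dsg(X_0)$ consisting of the objects whose direct image on $X$ is perfect.
\end{thm}

If $R=Q/(W)$ for a non-zero-divisor $W$, we put
$\DMF_0(Q,W):=\DMF(Q,W)\cap\Dsg_0(R)$. This is the category of matrix
factorizations supported at the closed point.

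\section{Reduction to Koszul complexes}

\subsection{The lattice of a dg ring}
We grade dg rings homologically.

\begin{dfn}
A dg ring $B$ is {\bf finite} if $B_i=0$ for $i<0$, the ring $k:=H_0(B)$ is a
field, and $\dim_kH(B)<\infty$. We denote by $\Df(B)$ the derived category of dg
$B$-modules with finite dimensional total homology, and by $\cL(B)$ the lattice of
thick subcategories of $\Df(B)$ which contain $B$.
\end{dfn}

Truncation of dg modules shows that $\Df(B)=\langle k\rangle$. It also gives the
following standard fact.
\begin{equation}\label{t-structure}
\begin{gathered}
\text{If }H_{<n}(N)=0\text{ and }H_{>n}(N')=0,\text{ then}\\
\Hom_{\Df(B)}(N,N')=\Hom_k(H_n(N),H_n(N')).
\end{gathered}
\end{equation}
A quasi-isomorphism of finite dg rings induces an equivalence of the categories
$\Df$ which preserves $B$ and $k$. It therefore induces an isomorphism of the
lattices $\cL$.

\begin{prop}\label{reduction}
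Let $R$ be a local ring and $K:=K^R$. There is an isomorphism of lattices
\[
\cL(K)\xrightarrow{\ \sim\ }\Thick\Dsg_0(R),\qquad
\cS\longmapsto\{\,M\mid K\otimes_RM\in\cS\,\}.
\]
Its inverse sends $\cT$ to $\langle K\otimes_RM\mid M\in\cT\rangle$.
\end{prop}

\begin{proof}
Let $\cD\subseteq\Db(R)$ be the preimage of $\Dsg_0(R)$. Thick subcategories of
$\Dsg_0(R)$ correspond to thick subcategories of $\cD$ containing $R$. Let
$\Phi:=K\otimes_R(-):\cD\to\Df(K)$, and let $G:\Df(K)\to\cD$ be the restriction.
We claim that
\[
{\rm(a)}\ \ \langle G\Phi M,R\rangle=\langle M,R\rangle\ \text{ for }M\in\cD,
\qquad
{\rm(b)}\ \ \langle\Phi GN\rangle=\langle N\rangle\ \text{ for }N\in\Df(K).
\]
These claims imply the proposition. Indeed, if $N\in\cS$, then by (b) we have
$GN\in\Phi^{-1}\cS$ and $N\in\langle\Phi GN\rangle$. So
$\cS=\langle\Phi\Phi^{-1}\cS\rangle$. If $R\in\cT$ and
$\Phi M\in\langle\Phi\cT\rangle$, then
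$G\Phi M\in\langle G\Phi\cT\rangle\subseteq\cT$, and $M\in\cT$ by (a).

Write $K=K(x_1,\dots,x_e)$, with exterior variables $e_j$. The complex $G\Phi M$
is the iterated cone $M\kos x_1\kos\cdots\kos x_e$. Hence (a) follows from Lemmas
\ref{nilpotent} and \ref{torsion}.

To prove (b), let $K^{(j)}\subset K$ be the Koszul complex on the $x_i$ with
$i\neq j$, and put $\Phi_j:=K\otimes_{K^{(j)}}(-)$ on $\Df(K)$. Then
$\Phi G\cong\Phi_1\cdots\Phi_e$. There is an exact sequence of dg $K$-bimodules
\[
0\to K[1]\to K\otimes_{K^{(j)}}K\to K\to0,
\]
whose kernel is generated by $e_j\otimes1-1\otimes e_j$. It defines a central
element $\theta_j$ of degree $2$ with $\Phi_jN\cong(N\kos\theta_j)[-1]$. By Lemma
\ref{nilpotent} and the equality $\Df(K)=\langle k\rangle$, it is enough to show
that $\theta_j$ vanishes on $k$.

We have $\Phi_jk=k\oplus ke_j$. Let $\pi:K\to\Phi_jk$ be the natural surjection.
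The $x_i$ are minimal generators, so the coefficients of a $1$-cycle of $K$ lie
in the maximal ideal. Thus $H_1(\pi)=0$. By \eqref{t-structure}, the restriction
of $\pi$ to $\tau_{\geq1}K$ is zero in $\Df(K)$. Hence $\pi$ factors through $k$.
This gives a section of $\Phi_jk\to k$, and so $\theta_j$ vanishes on $k$.
\end{proof}

\subsection{Independence of the potential}
For a finite dg ring $B$, let $B[z]$ be its tensor product over $\bZ$ with the
exterior algebra on a cycle $z$ of degree $1$. We denote by
$\cL^0(B[z])\subseteq\cL(B[z])$ the set of those $\cS$ such that $\Ext_B(N,k)$ is
finite dimensional for all $N\in\cS$. A quasi-isomorphism $B\to B'$ induces a
quasi-isomorphism $B[z]\to B'[z]$, and it preserves $\cL^0$.

\begin{thm}\label{independence}
Let $(Q,\m,k)$ be a local ring, let $W\in\m^2$ be a non-zero-divisor, and put
$R:=Q/(W)$. There is an isomorphism
\[
\Thick\Dsg_0(R)\cong\cL(K^Q[z])
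\]
which identifies $\Thick\DMF_0(Q,W)$ with $\cL^0(K^Q[z])$. In particular, both
lattices are independent of $W$.
\end{thm}

\begin{proof}
Let $x_1,\dots,x_e$ be minimal generators of $\m$. Since $W\in\m^2$, their images
minimally generate the maximal ideal of $R$. So $K^R=K^Q\otimes_QR$. Let $K(W)$ be
the Koszul complex on $W$, with variable $y$. As $W$ is a non-zero-divisor, the
map $K^Q\otimes_QK(W)\to K^R$ is a quasi-isomorphism.

Write $W=\sum b_ix_i$. Then $z:=y-\sum b_ie_i$ is a cycle, and
$K^Q\otimes_QK(W)=K^Q[z]$. We obtain a quasi-isomorphism $K^Q[z]\to K^R$ of dg
$K^Q$-algebras, and Proposition \ref{reduction} gives the first assertion. For
$M\in\Db(R)$ we have
\[
\Ext_{K^Q}(K^R\otimes_RM,k)=\Ext_{K^Q}(K^Q\otimes_QM,k)\cong\Ext_Q(M,k).
\]
This is finite dimensional if and only if $M$ is perfect over $Q$. Finite
dimensionality of $\Ext_{K^Q}(-,k)$ defines a thick subcategory, so the second
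assertion follows from Theorem \ref{cokernel}.
\end{proof}

\section{Koszul duality}

From now on, graded algebras and graded modules are regarded as dg objects with
zero differential. We convert between homological and cohomological degrees by
$N^i=N_{-i}$, and we write $(-)^*$ for the graded $k$-dual.

\subsection{The duality}
Let $A=k\oplus A_+$ be a finite dimensional graded-commutative $k$-algebra, with
$A_+$ in positive homological degrees. Every $N\in\Df(A)$ has a minimal semifree
resolution $A\otimes U$. Here $U$ is bounded below and degreewise finite
dimensional, the differential has image in $A_+\otimes U$, and
$\Ext_A(N,k)=U^*$.

Let $\Lambda=k\oplus\Lambda^+$ be a degreewise finite dimensional graded algebra,
with $\Lambda^+$ in positive cohomological degrees. Let
$\delta\in A_+\otimes\Lambda^+$ be an element of cohomological degree $1$ with
$\delta^2=0$ in the graded tensor product $A\otimes\Lambda$. Left multiplication
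by $\delta$ makes
\[
P:=A\otimes\Lambda^*
\]
a dg $A$-$\Lambda$-bimodule. The following is a standard form of Koszul duality;
cf.\ \cite[Section 10]{Ke}.

\begin{lem}\label{duality}
Assume that $H(P)$ is one dimensional. Then $\Psi(N):=\Hom_A(P,N^*)$ defines an
equivalence
\[
\Psi:\Df(A)^{\rm op}\xrightarrow{\ \sim\ }\Perf\Lambda
\]
with $\Psi(k)\cong\Lambda$, $\Psi(A)\cong k$ and $H(\Psi N)\cong\Ext_A(N,k)$.
In particular, $\cL(A)$ is isomorphic to the lattice of thick subcategories of
$\Perf\Lambda$ containing $k$. An object of $\Perf\Lambda$ lies in
$\langle k\rangle$ if and only if its homology is finite dimensional.
\end{lem}

\begin{proof}
The filtration by degrees in $\Lambda^*$ shows that $P$ is semifree over $A$. Let
$\eta\in\Lambda^*$ be the augmentation. The cycle $1\otimes\eta$ maps to $1$ under
the $A$-linear augmentation $P\to k$, which is therefore a resolution. The
composite $\Lambda\to\Hom_A(P,P)\to\Hom_A(P,k)$ is bijective, so its first arrow
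is a quasi-isomorphism. By d\'evissage and idempotent completeness,
$\Hom_A(P,-)$ is an equivalence from $\langle k\rangle=\Df(A)$ to $\Perf\Lambda$.
We obtain $\Psi$ by composing with the duality $(-)^*$.

The map $k\to P$ given by $1\otimes\eta$ is a $\Lambda$-linear quasi-isomorphism.
Hence $\Psi(A)=P^*\cong k$. Finally, if $H(\Psi N)$ is finite dimensional, then
the minimal resolution of $N$ is finite, and $N\in\langle A\rangle$.
\end{proof}

\begin{exa}\label{golod dual}
Let $V$ be a finite dimensional space in positive homological degrees, with a
homogeneous basis $v_1,\dots,v_r$. Let $C:=k\ltimes V$ be the algebra with
$V^2=0$, and put $A:=C[z]$. Let $T:=k\langle t_1,\dots,t_r\rangle$, where $t_i$ has
cohomological degree $|v_i|+1$. Let $\Lambda:=T[\chi]$, with $\chi$ central of
degree $2$, and put
\[
\delta:=\sum_iv_i\otimes t_i+z\otimes\chi.
\]
Then $\delta^2=0$. The complex $P$ is the tensor product of $P_C:=C\otimes T^*$
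and the similar complex for $z$ and $\chi$. The differential of $P_C$ maps
$(T^+)^*$ isomorphically onto $V\otimes T^*$, and the same holds for the second
factor. So Lemma \ref{duality} applies.

Multiplication by $\chi$ gives an exact sequence
$0\to A\otimes_CP_C\to P\to P[2]\to0$, which splits as a sequence of graded
$A$-modules. Applying $\Hom_A(-,N^*)$, we find that, up to a shift,
\begin{equation}\label{restriction}
H(\Psi(N)\kos\chi)\cong\Ext_C(N,k).
\end{equation}
\end{exa}

\subsection{Thick and wide subcategories}
Let $\Gamma$ be a graded coherent algebra. We call a non-empty full subcategory
of finitely presented graded $\Gamma$-modules {\bf wide} if it is closed under
kernels, cokernels, extensions and degree shifts. Wide subcategories are closed
under images and direct summands.

\begin{lem}\label{lifting}
Let $U$ be a graded $\Gamma$-module of projective dimension at most one, and let
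$N$ be a dg $\Gamma$-module. Every homomorphism $U\to H(N)$ is induced by a
morphism $U\to N$ in the derived category.
\end{lem}

\begin{proof}
Take a graded projective resolution $0\to P_1\to P_0\to U\to0$, and lift
$P_0\to H(N)$ to the cycles of $N$. The restriction to $P_1$ lands in the
boundaries, so it lifts along the differential. The two lifts define a chain map
to $N$ from the cone of $P_1\to P_0$, and this cone is quasi-isomorphic to $U$.
\end{proof}

The next lemma is the graded version of a known fact on hereditary rings; see
\cite{Br} and \cite[Theorem 8.1]{KS}.

\begin{lem}\label{hereditary}
Let $\Gamma$ be a graded algebra of graded global dimension at most one. Then
every dg $\Gamma$-module is isomorphic to its homology, and
$\cW\mapsto\{\,N\mid H(N)\in\cW\,\}$ is an isomorphism from the lattice of wide
subcategories to $\Thick\Perf\Gamma$.
\end{lem}

\begin{proof}
The algebra $\Gamma$ is graded coherent, and the first assertion follows from
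Lemma \ref{lifting}. The perfect dg modules are thus exactly those with finitely
presented homology. By the long exact sequence, a wide subcategory defines a
thick one. Conversely, the graded modules lying in a thick subcategory are closed
under extensions and shifts. They are closed under kernels and cokernels, because
the cone of a homomorphism $f$ has homology
$\operatorname{Coker}f\oplus(\operatorname{Ker}f)[1]$.
\end{proof}

Lemma \ref{hereditary} applies to a free algebra
$\Gamma=\Bbbk\langle t_1,\dots,t_r\rangle$ over $\Bbbk=k$ or
$\Bbbk=k[\chi^{\pm1}]$. Indeed, for these rings $\Bbbk$, and also for
$\Bbbk=k[\chi]$, every graded $\Gamma$-module $U$ has the standard presentation
\begin{equation}\label{standard}
0\to\bigoplus_i\Gamma t_i\otimes_\Bbbk U\to\Gamma\otimes_\Bbbk U\to U\to0,
\end{equation}
which is a free resolution whenever $U$ is free over $\Bbbk$.

\section{Classification of thick subcategories}

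\subsection{The Koszul dual side}
Let $T=k\langle t_1,\dots,t_r\rangle$ be a free algebra on $r\geq1$ generators of
positive degrees, and let $\Lambda=T[\chi]$ as in Example \ref{golod dual}.

\begin{lem}[cf.\ {\cite[Proposition 5.3]{EL}}]\label{free truncation}
If $N\in\Perf T$ has infinite dimensional homology, then
$T\in\langle N,k\rangle$.
\end{lem}

\begin{proof}
By Lemma \ref{hereditary} we may assume that $N$ is a finitely presented graded
module. The space $\Tor_1^T(k,N)$ is finite dimensional, and it is the kernel of
$(t_1,\dots,t_r):N^{\oplus r}\to N$. Hence this map is injective on
$(N^{\geq n})^{\oplus r}$ for $n\gg0$. So $N^{\geq n}$ is a non-zero free module.
It has finite codimension in $N$, and the assertion follows.
\end{proof}

Setting $\chi=1$ identifies graded modules over
$\Lambda_\chi:=T[\chi^{\pm1}]$ with $\bZ/2$-graded $T$-modules. The degree shift
becomes the parity shift. We write $\Wide T$ and $\Widefd T$ for the lattices of
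wide subcategories of $\bZ/2$-graded modules, as in the introduction. For
$N\in\Perf\Lambda$ we put
\[
\bE(N):=H(N)/(\chi-1)H(N),\qquad
\ep(N):=\begin{cases}0&\text{if }\dim_kH(N\kos\chi)<\infty,\\
1&\text{otherwise.}\end{cases}
\]
Thus $\bE(N)$ is the $\bZ/2$-graded $T$-module corresponding to $H(N_\chi)$.

\begin{prop}\label{dual classification}
There are mutually inverse isomorphisms of lattices
\[
\bigl(\{0\}\times\Widefd T\bigr)\cup\bigl(\{1\}\times\Wide T\bigr)
\ \underset{\tau}{\overset{\sigma}{\rightleftarrows}}\
\{\,\cS\in\Thick\Perf\Lambda\mid k\in\cS\,\}.
\]
Here $\sigma(\ep,\cW)$ consists of all $N$ with $\ep(N)\leq\ep$ and
$\bE(N)\in\cW$. The pair $\tau(\cS)$ consists of $\max_{N\in\cS}\ep(N)$ and the
wide subcategory generated by the modules $\bE(N)$ with $N\in\cS$.
\end{prop}

\begin{proof}
The map $\sigma$ is well defined by Lemma \ref{hereditary}. If $\ep(N)=0$, then
$\chi:H^i(N)\to H^{i+2}(N)$ is bijective for $i\gg0$, and so $\bE(N)$ is finite
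dimensional. Hence $\tau$ is well defined. Both maps preserve the order. We
divide the rest of the proof into three steps.

\vspace{1mm}
{\sf Step 1.} Let $\tau(\cS)=(\ep,\cW)$ and $N\in\sigma(\ep,\cW)$. We show that
$N\kos\chi\in\cS$.

If $\ep=0$, then $N\kos\chi\in\langle k\rangle\subseteq\cS$ by Lemma
\ref{duality}. Suppose that $\ep=1$, and choose $M\in\cS$ with $\ep(M)=1$. Up to a
shift, $M\kos\chi$ is the restriction along $\Lambda\to T$ of the object
$T\otimes^{\rm L}_\Lambda M$ of $\Perf T$. By Lemma \ref{free truncation},
$T\in\langle M\kos\chi,k\rangle\subseteq\cS$. The same description of
$N\kos\chi$ shows that $N\kos\chi\in\langle T\rangle\subseteq\cS$.

\vspace{1mm}
{\sf Step 2.} We show that $N\in\cS$, which gives $\sigma\tau={\rm id}$.

For perfect $M$ and $M'$ we have
\begin{equation}\label{localize}
\Ext_\Lambda(M,M')[\chi^{-1}]\cong\Ext_{\Lambda_\chi}(M_\chi,M'_\chi).
\end{equation}
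So the objects isomorphic to $M_\chi$ with $M\in\cS$ form a full triangulated
subcategory of $\Perf\Lambda_\chi$, and their direct summands form a thick
subcategory. By Lemma \ref{hereditary} it corresponds to $\cW$. Therefore $N_\chi$
is a direct summand of $M_\chi$ for some $M\in\cS$. By \eqref{localize}, some
power $\chi^n:N\to N[2n]$ factors through a shift of $M$. Thus $\chi$ is nilpotent
on $N$ in the Verdier quotient by $\cS$. It is also invertible on $N$ there, by
Step 1. Hence $N\in\cS$.

\vspace{1mm}
{\sf Step 3.} We show that $\tau\sigma(\ep,\cW)=(\ep,\cW)$. The inequality $\leq$
is clear. Let $U\in\cW$, regarded as a graded $\Lambda_\chi$-module.

Suppose that $\ep=1$. The module $T$ has $\ep(T)=1$ and $\bE(T)=0$, so it lies in
$\sigma(1,\cW)$. As in Step 2, $U$ is the image of an idempotent $u$ on $M_\chi$
for some $M\in\Perf\Lambda$. By \eqref{localize}, the morphism $\chi^n(1-u)$ comes
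from $\Perf\Lambda$ for some $n$. Let $N$ be the cone of a lift. Then
$N_\chi\cong U\oplus U[1]$. So $N\in\sigma(1,\cW)$, and $U$ is a summand of
$\bE(N)$.

Suppose that $\ep=0$. Then $N:=U^{\geq0}$ is a graded $\Lambda$-module which is
free of finite rank over $k[\chi]$. It is perfect by \eqref{standard}. It
satisfies $\ep(N)=0$ and $N_\chi=U$. This completes the proof.
\end{proof}

\subsection{The main theorem}
A local ring $Q$ is {\bf Golod} if its Poincar\'e series attains Serre's upper
bound. We use the following characterization.

\begin{thm}[{\cite[Theorem 2.3]{Av1}}]\label{golod}
If $Q$ is Golod, then $K^Q$ is linked by quasi-isomorphisms of non-negatively
graded dg rings to $k\ltimes V$, where $V:=H_{>0}(K^Q)$.
\end{thm}

Let $(Q,\m,k)$ be a singular Golod ring, let $W\in\m^2$ be a non-zero-divisor,
and put $R:=Q/(W)$ and $a:=a(Q)$. We apply Example \ref{golod dual} to the space
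$V$ of Theorem \ref{golod}. The dimensions of the $H_i(K^Q)$ are the Betti numbers
of $\widehat Q$ over a regular local ring of which it is a proper quotient, so
their alternating sum is zero. Hence $T$ has $a$ generators of even degree and
$a-1$ generators of odd degree. That is, $T=F_a$ as a $\bZ/2$-graded algebra.

The proof of Theorem \ref{independence}, Theorem \ref{golod} and Lemma
\ref{duality} give a contravariant exact functor
\[
\Theta:\Db(R)\xrightarrow{K^R\otimes_R(-)}\Df(K^R)\simeq\Df(K^Q[z])
\simeq\Df((k\ltimes V)[z])\xrightarrow{\ \Psi\ }\Perf\Lambda
\]
with $H(\Theta M)\cong\Ext_R(M,k)$. We put $\bE(M):=\bE(\Theta M)$. We also put
$\ep(M):=0$ if $M$ is perfect over $Q$, and $\ep(M):=1$ otherwise.

\begin{thm}\label{main}
In this situation, there is an isomorphism of lattices
\[
\bL_a\xrightarrow{\ \sim\ }\Thick\Dsg_0(R),\qquad
(\ep,\cW)\longmapsto\{\,M\mid \ep(M)\leq\ep,\ \ \bE(M)\in\cW\,\}.
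\]
It restricts to an isomorphism $\Widefd F_a\cong\Thick\DMF_0(Q,W)$ on the pairs
with $\ep=0$. For $M,N\in\Dsg_0(R)$, we have $N\in\langle M\rangle$ if and only if
$\ep(N)\leq\ep(M)$ and $\bE(N)$ lies in the wide subcategory generated by
$\bE(M)$.
\end{thm}

\begin{proof}
By \eqref{restriction} and the proof of Theorem \ref{independence}, the homology
of $\Theta(M)\kos\chi$ is a shift of $\Ext_Q(M,k)$. Hence
$\ep(\Theta M)=\ep(M)$. By Proposition \ref{reduction} and Lemma \ref{duality},
the map $\cS\mapsto\Theta^{-1}\cS$ is an isomorphism from the lattice of thick
subcategories of $\Perf\Lambda$ containing $k$ to $\Thick\Dsg_0(R)$. Composing it
with the map $\sigma$ of Proposition \ref{dual classification} gives the first
assertion. The second follows from Theorem \ref{cokernel}. For the last one, note
that the smallest pair whose subcategory contains $M$ consists of $\ep(M)$ and
the wide subcategory generated by $\bE(M)$.
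\end{proof}

We now give a version for Landau-Ginzburg models. To include regular points, put
$F_0:=k$, so that $\Widefd F_0$ has two elements.

\begin{cor}\label{global}
Let $(X,L,W)$ be as in Theorem \ref{cokernel}, with $X$ of finite Krull dimension.
Assume that $\Sing X_0$ is a finite set of closed points, and put
$Z:=\{\,p\in X\mid W_p\in\m_p^2\,\}$. If $\mathcal O_{X,p}$ is regular or Golod for
every $p\in Z$, then
\[
\Thick\DMF(X,L,W)\cong\prod_{p\in Z}\Widefd F_{a(\mathcal O_{X,p})},
\]
where the free algebra at $p$ is taken over the residue field $k(p)$.
\end{cor}

\begin{proof}
By \cite[Section 2]{Or1}, the quotient of the bounded derived category with
support in $\Sing X_0$ by its perfect objects embeds fully in $\Dsg(X_0)$, and
every object of $\Dsg(X_0)$ is a summand of an object in the image. The same
holds for each $\mathcal O_{X_0,p}$. Since $\Sing X_0$ is finite, taking stalks
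therefore gives an isomorphism
\[
\Thick\Dsg(X_0)\cong\prod_{p\in\Sing X_0}\Thick\Dsg(\mathcal O_{X_0,p}).
\]
Being perfect on $X$ is a local condition. So Theorem \ref{cokernel} identifies
$\Thick\DMF(X,L,W)$ with the product of the lattices
$\Thick\DMF(\mathcal O_{X,p},W_p)$. If $p\notin Z$, the category at $p$ is zero by
\cite[Lemma 3.6]{Hi}. If $p\in Z$, we apply \cite{Ta1} when $X$ is regular at $p$,
and Theorem \ref{main} otherwise.
\end{proof}

\begin{rem}
The $\bZ/2$-graded $F_a$-modules are the representations of the quiver with two
vertices, $a$ loops at each vertex, and $a-1$ arrows in each direction. By
\cite{Sc} and \cite[Theorem 8.1]{KS}, the elements of $\Wide F_a$ correspond to
those universal localizations of its path algebra which are stable under
exchanging the vertices. For $a\geq2$ this quiver is wild, so one cannot expect a
list of its semibricks.
\end{rem}

\begin{exa}\label{example}
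$(1)$ If $Q$ is a singular hypersurface, then $a=1$ and $F_1=k[x]$. A wide
subcategory is either the whole category, or the category of torsion modules
supported on a given set of closed points of $\mathbb A^1_k$. Regard $\ep$ as
recording the point at infinity. Then $\bL_1$ is the lattice of
specialization-closed subsets of $\mathbb P^1_k$, in agreement with \cite{St,CI}.
The subcategories of $\DMF_0(Q,W)$ are those which avoid the point at infinity.

$(2)$ Let $a\geq2$. For instance, the cone over the twisted cubic has Betti numbers
$1,3,2$, and so $a=3$. For $i=0,1$, let $S_i$ be the even one dimensional module
on which $x_1$ acts by $i$ and the other generators act by zero. Letting $x_2$
send a basis vector of $S_0$ to a basis vector of $S_1$ defines a non-split
extension $B$ of $S_0$ by $S_1$, whose endomorphism ring is $k$.

Let $\cW_0$, $\cW_1$ and $\cW_B$ be the wide subcategories generated by these three
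modules. Each consists of the iterated extensions of its generator and the parity
shift of that generator. Comparing composition factors gives
$\cW_B\cap\cW_0=\cW_B\cap\cW_1=0$, while $\cW_B\subseteq\cW_0\vee\cW_1$. Hence
$\Thick\DMF_0(Q,W)$ is not distributive, for any non-zero-divisor $W\in\m^2$.
\end{exa}

\section{Rings of codepth at most three}

We first treat two kinds of algebras $A$ for which $\cL(A)$ is as small as
possible. We then apply the classification of Koszul homology algebras.

\subsection{Algebras with a generator in the socle}

\begin{prop}\label{socle}
Let $A$ be as in section 4. Assume that there is a homogeneous element
$w\in A_+\setminus A_+^2$ with $wA_+=0$. Then the only elements of $\cL(A)$ are
$\langle A\rangle$ and $\Df(A)$.
\end{prop}

\begin{proof}
Let $N\notin\langle A\rangle$, with minimal resolution $F=A\otimes U$. We have to
show that $k\in\langle A,F\rangle$. Since $U$ is infinite dimensional, there are an
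integer $n$ with $H_{\geq n}(F)=0$ and a non-zero $v\in U_n$. The element $wv$ is
a cycle of degree $d:=n+|w|$, so $wv=\partial u$ for some $u\in F_{d+1}$. We have
$u\notin A_+F$, because $\partial(A_+F)\subseteq A_+^2F$.

The dg submodule $F':=A\otimes U_{\leq n}$ lies in $\langle A\rangle$. Put
$G:=F/F'$. The image $\bar u\in G$ is a cycle, and it is not in $A_+G$ because
$d+1>n$. So there is a morphism $\beta:G\to k[d+1]$ with $\beta(\bar u)=1$.

Let $Y:=ke\oplus Af$ be the dg module with $|e|=d$ and $\partial f=e$. There is a
morphism $Y\to F$ with $e\mapsto wv$ and $f\mapsto u$. It is zero in $\Df(A)$ by
\eqref{t-structure}, since $H(Y)=A_+f$ lives in degrees greater than $n$. Hence the
composite
\[
Y\to Y/ke=A[d+1]\xrightarrow{\ \bar u\ }G
\]
is zero. The cone of the first arrow is $k[d+1]$, so $\bar u$ factors through a
morphism $\alpha:k[d+1]\to G$. The composite $\beta\alpha$ is non-zero on homology,
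and is thus an isomorphism. Therefore $k[d+1]$ is a summand of $G$.
\end{proof}

\subsection{The Gorenstein case}

\begin{prop}\label{gorenstein}
Let $A=k\oplus A_1\oplus A_2\oplus A_3$ be graded-commutative, with $A_1^2=0$ and
$\dim A_3=1$. Assume that $A_1\times A_2\to A_3$ is a perfect pairing and that
$r:=\dim A_1\geq2$. Then the only elements of $\cL(A)$ are $\langle A\rangle$ and
$\Df(A)$.
\end{prop}

\begin{proof}
Consider the algebra
\[
\Lambda:=k\langle x_1,\dots,x_r,y_1,\dots,y_r\rangle\Big/
\Bigl(\sum_i(x_iy_i-y_ix_i)\Bigr),\qquad\deg x_i=2,\quad\deg y_i=3.
\]
By \cite[Theorem 0.1]{Zh}, it has global dimension two, and
$\Ext_\Lambda(k,\Lambda)$ is one dimensional and concentrated in $\Ext^2$. The
minimal resolution of $k$ is
\begin{equation}\label{resolution}
0\to\Lambda(-5)\to\Lambda(-2)^r\oplus\Lambda(-3)^r\to\Lambda\to k\to0.
\end{equation}
By \cite{Pi}, every such algebra is graded coherent. These statements hold on both
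sides. So every finitely presented graded module $M$ has a finite free
resolution, and its Hilbert series is $p_M(t)/h(t)$ for a Laurent polynomial
$p_M$, where
\[
h(t):=1-rt^2-rt^3+t^5=t^5h(t^{-1}).
\]

Let $a_i\in A_1$ and $b_i\in A_2$ be dual bases, and put
$\delta:=\sum a_i\otimes x_i+\sum b_i\otimes y_i$. Then $\delta^2=0$. Up to signs,
$P$ is the graded dual of the resolution \eqref{resolution}, so Lemma
\ref{duality} applies. Let $\cS\subseteq\Perf\Lambda$ be a thick subcategory
strictly containing $\langle k\rangle$. We show in four steps that
$\Lambda\in\cS$. In these steps, $\Hom$, $\Ext$ and $\Tor$ are those of graded
modules.

\vspace{1mm}
{\sf Step 1.} We pass to a wide subcategory. Let $M$ be finitely presented. By
\eqref{resolution}, the finite dimensional space $\Tor_2^\Lambda(k,M)$ is a shift
of the socle of $M$. Hence, for $n\gg0$, the truncation $M^{\geq n}$ has zero socle
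and projective dimension at most one. In particular, $\Ext^2_\Lambda(M,\Lambda)$
is a quotient of $\Ext^2_\Lambda(M/M^{\geq n},\Lambda)$, and so it is finite
dimensional. The same holds for right modules.

For $N\in\Perf\Lambda$ and $n\gg0$, Lemma \ref{lifting} gives a morphism
$H(N)^{\geq n}\to N$ whose cone has finite dimensional homology. Hence $N\in\cS$
if and only if $H(N)\in\cS$. As in Lemma \ref{hereditary}, the finitely presented
graded modules in $\cS$ form a wide subcategory $\cW$. It contains all finite
dimensional modules and some infinite dimensional one.

\vspace{1mm}
{\sf Step 2.} Suppose that $M^\vee:=\Hom_\Lambda(M,\Lambda)$ is non-zero for some
$M\in\cW$. We show that $\Lambda\in\cW$.

The module $M^\vee$ is the kernel of a map of finite free modules, so it is finite
free. The cokernel of $M\to M^{\vee\vee}$ is
$\Ext^2(\operatorname{Tr}M,\Lambda)$, where $\operatorname{Tr}$ is the Auslander
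transpose. It is finite dimensional by Step 1. After a shift, we obtain a map
$\varphi:M\to\Lambda$ whose image $I$ has finite codimension.

Choose homogeneous $m_1,\dots,m_s\in M$ such that the $\varphi(m_i)$ are the
monomials of some fixed large length. Consider the homomorphism
\[
\psi:M\to\bigoplus_iM(\deg m_i),\qquad m\mapsto(\varphi(m)m_i)_i.
\]
If $\psi(m)=0$, then $\varphi(m)\varphi(m_i)=0$ for all $i$. So $\varphi(m)$
generates a finite dimensional right ideal, and it is zero because $\Lambda$ has
zero socle. Thus $\operatorname{Ker}\psi=\operatorname{Ker}\varphi$, and
$I\cong\operatorname{Im}\psi\in\cW$. Hence $\Lambda\in\cW$.

\vspace{1mm}
{\sf Step 3.} From now on we assume that $M^\vee=0$ for all $M\in\cW$, and we seek
a contradiction.

For a Laurent polynomial $p$, put $\bar p(t):=p(t^{-1})$. Let $c_j(p)$ be the
coefficient of $t^j$ in the expansion of $p/h$ at $0$, minus its coefficient in the
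expansion at $\infty$. The sequence $(c_j(p))_{j\in\bZ}$ satisfies the linear
recurrence of order five given by $h$, so any five consecutive terms determine it.
It is zero if and only if $h$ divides $p$. The symmetry of $h$ gives
\begin{equation}\label{symmetry}
c_{-j-5}(\bar p)=-c_j(p).
\end{equation}

Let $M\in\cW$ have projective dimension at most one. Since $M^\vee=0$, the module
$M^\dagger:=\Ext^1_\Lambda(M,\Lambda)$ has Hilbert series $-\bar p_M/h$. Therefore
\begin{equation}\label{positive}
c_j(p_M)=\dim M^j+\dim(M^\dagger)^{-j-5}\geq0.
\end{equation}
Truncation does not change $p_M$ modulo $h$, so $c_j(p_M)\geq0$ for every
$M\in\cW$. It follows that $\ell(M):=\sum_{j=0}^4c_j(p_M)$ is a non-negative
integer, additive on exact sequences in $\cW$. It vanishes exactly on the finite
dimensional modules.

Choose $S\in\cW$ with the least positive value of $\ell$. After truncating, we may
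assume that $S$ has zero socle. Then every submodule of $S$ lying in $\cW$ is zero
or has finite codimension, and the same holds for all truncations and shifts of
$S$. So a non-zero map $S^{\geq n}\to S(j)$ of degree zero is injective with finite
dimensional cokernel. In that case $c_i(p_S)=c_{i+j}(p_S)$ for all $i$.

If $j\neq0$, we may sum the recurrence over a period. Since $h(1)=2-2r\neq0$, the
sum of the $c_i(p_S)$ over a period is zero. This contradicts \eqref{positive} and
$\ell(S)>0$. Hence
\begin{equation}\label{no maps}
\Hom_\Lambda(S^{\geq n},S)^j=0\qquad\text{for all $n$ and all }j\neq0.
\end{equation}

\vspace{1mm}
{\sf Step 4.} We contradict \eqref{no maps} by an Euler characteristic
computation. Put $p:=p_S$. The module $S^\dagger$ is infinite dimensional, since
otherwise $c_j(p)=0$ for $j\ll0$ by \eqref{positive}. So $p/h$ and $-\bar p/h$ are
infinite series with non-negative integer coefficients. By Pringsheim's theorem,
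each has a pole in $(0,1]$.

We have $h(0)>0>h(1)$, and $h(t)>0$ for large $t$. By Descartes' rule of signs,
$h$ has a unique root $\rho$ in $(0,1]$, and it is simple. Hence
$p(\rho)\bar p(\rho)\neq0$, and $h$ does not divide $p\bar p$. The sequence
$c_j(p\bar p)$ thus has infinitely many non-zero terms. By \eqref{symmetry}, there
is an integer $j\neq0$ with $c_j(p\bar p)>0$.

Put $p_n:=p_{S^{\geq n}}$. The module $S^{\geq n}$ has projective dimension at most
one. So the coefficient of $t^j$ in the expansion of $\bar p_np/h$ at $0$ is
\[
\dim\Hom_\Lambda(S^{\geq n},S)^j-\dim\Ext^1_\Lambda(S^{\geq n},S)^j.
\]
Since $p_n\in t^n\bZ[t]$, the coefficient of $t^j$ in the expansion at $\infty$ is
zero for $n\gg0$. Since $\bar p_n\equiv\bar p$ modulo $h$, the displayed number
then equals $c_j(p\bar p)>0$. This contradicts \eqref{no maps}.
\end{proof}

\subsection{The classification}
We recall the structure theorem for Koszul homology in codepth at most three. It
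rests on work of Buchsbaum--Eisenbud, Weyman \cite{We} and
Avramov--Kustin--Miller \cite{AKM}, and we quote it from \cite{Av2}.

\begin{thm}[{\cite[1.2--1.4, 1.7 and Corollary 3.3]{Av2}}]\label{structure}
Let $R$ be a local ring of codepth $c\leq3$. Then $K^R$ is linked by
quasi-isomorphisms of non-negatively graded dg rings to $A:=H(K^R)$. If $R$ is a
complete intersection, then $A$ is an exterior algebra on $c$ generators of degree
one. Otherwise $c\geq2$, the ring $R$ is Golod if $c=2$, and $A=B\ltimes Y$ with
$B_+Y=0$, where one of the following holds.
\begin{itemize}
\item[$({\rm i})$] (Classes $\mathbf S$, $\mathbf T$, $\mathbf B$.) The Hilbert
series of $B$ is $1$, $1+3t+3t^2$ or $1+2t+3t^2+t^3$.
\item[$({\rm ii})$] (Class $\mathbf G(r)$.) The algebra $B$ is as in Proposition
\ref{gorenstein}.
\item[$({\rm iii})$] (Class $\mathbf H(p,q)$.) The algebra $B$ has the form
$(k\ltimes V)[z]$. If moreover $Y=0$, then $\widehat R\cong Q/(W)$ for a local ring
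$(Q,\m)$ and a non-zero-divisor $W\in\m^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{codepth three}
Let $R$ be a singular local ring of codepth $c\leq3$ with residue field $k$.
\begin{itemize}
\item[$(1)$] If $R$ is a complete intersection, then $\Thick\Dsg_0(R)$ is
isomorphic to the lattice of specialization-closed subsets of $\mathbb P^{c-1}_k$.
\item[$(2)$] If $R$ is not a complete intersection and $\widehat R\cong Q/(W)$ for a
local ring $(Q,\m)$ and a non-zero-divisor $W\in\m^2$, then
$\Thick\Dsg_0(R)\cong\bL_a$ with $a=\dim_kH_1(K^R)-1$.
\item[$(3)$] In all other cases, the only thick subcategories of $\Dsg_0(R)$ are
zero and $\Dsg_0(R)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{reduction} and Theorem \ref{structure}, we have
$\Thick\Dsg_0(R)\cong\cL(A)$. The map $K^R\to K^{\widehat R}$ is a
quasi-isomorphism, so this lattice does not change under completion.

$(1)$ Here $A$ is an exterior algebra. By \cite[Sections 3 and 4]{CI}, the thick
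subcategories of $\Df(A)$ correspond to the specialization-closed subsets of the
homogeneous spectrum of $\Ext_A(k,k)=k[\chi_1,\dots,\chi_c]$. Those which contain
$A$ correspond to the non-empty subsets, and hence to the specialization-closed
subsets of $\mathbb P^{c-1}_k$.

$(2)$ The ring $Q$ has codepth $c-1\leq2$ and is not a complete intersection. So
it is Golod of codepth two. Since $K^{\widehat R}$ is quasi-isomorphic to $K^Q[z]$,
we have $a(Q)=\dim_kH_1(K^Q)=\dim_kH_1(K^R)-1$. Now apply Theorem \ref{main}.

$(3)$ Write $A=B\ltimes Y$ as in Theorem \ref{structure}. If $Y\neq0$, any non-zero
homogeneous element of $Y$ satisfies the hypothesis of Proposition \ref{socle}.
Suppose that $Y=0$. Since $R$ is singular, $\sum(-1)^i\dim A_i=0$, which excludes
case (i). Case (iii) is excluded because we are not in the situation of $(2)$. So
we are in case (ii), and Proposition \ref{gorenstein} applies.
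\end{proof}

\begin{thebibliography}{AINS}

\bibitem[Av1]{Av1} L.~L.~Avramov, {\it Golod homomorphisms}, in: Algebra,
algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in
Math. 1183, Springer, 1986.

\bibitem[Av2]{Av2} L.~L.~Avramov, {\it A cohomological study of local rings of
embedding codepth 3}, J. Pure Appl. Algebra 216 (2012); arXiv:1105.3991.

\bibitem[AINS]{AINS} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh and
K.~Sather-Wagstaff, {\it Persistence of homology over commutative noetherian
rings}, arXiv:2005.10808.

\bibitem[AKM]{AKM} L.~L.~Avramov, A.~R.~Kustin and M.~Miller, {\it Poincar\'e
series of modules over local rings of small embedding codepth or small linking
number}, J. Algebra 118 (1988).

\bibitem[Ba]{Ba} D.~Baer, {\it Wild hereditary Artin algebras and linear methods},
Manuscripta Math. 55 (1986).

\bibitem[BIK]{BIK} D.~Benson, S.~B.~Iyengar and H.~Krause, {\it A local-global
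principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc.
158 (2015).

\bibitem[Br]{Br} K.~Br\"uning, {\it Thick subcategories of the derived category of
a hereditary algebra}, Homology Homotopy Appl. 9 (2007).

\bibitem[CI]{CI} J.~F.~Carlson and S.~B.~Iyengar, {\it Thick subcategories of the
bounded derived category of a finite group}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[EP]{EP} A.~I.~Efimov and L.~Positselski, {\it Coherent analogues of matrix
factorizations and relative singularity categories}, Algebra Number Theory 9
(2015).

\bibitem[EL]{EL} A.~Elagin and V.~A.~Lunts, {\it Derived categories of coherent
sheaves on some zero-dimensional schemes}, arXiv:2002.06416.

\bibitem[Hi]{Hi} Y.~Hirano, {\it Relative singular locus and Balmer spectrum of
matrix factorizations}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Ke]{Ke} B.~Keller, {\it Deriving DG categories}, Ann. Sci. \'Ecole Norm.
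Sup. 27 (1994).

\bibitem[Ki]{Ki} K.~Kimura, {\it Thick subcategories over weakly symmetric algebras
with radical cube zero}, arXiv:2609.05781.

\bibitem[KM]{KM} T.~Kobayashi and Y.~Mifune, {\it Uniform dominance of Golod local
rings}, arXiv:2611.28910.

\bibitem[KS]{KS} H.~Krause and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, {\it The telescope
conjecture for hereditary rings via Ext-orthogonal pairs}, Adv. Math. 225 (2010).

\bibitem[LP]{LP} J.~Liu and J.~Pollitz, {\it Classifying thick subcategories over a
Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem[Or1]{Or1} D.~Orlov, {\it Formal completions and idempotent completions of
triangulated categories of singularities}, Adv. Math. 226 (2011).

\bibitem[Or2]{Or2} D.~Orlov, {\it Matrix factorizations for nonaffine LG-models},
Math. Ann. 353 (2012).

\bibitem[Pi]{Pi} D.~Piontkovski, {\it Coherent algebras and noncommutative
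projective lines}, J. Algebra 319 (2008).

\bibitem[Ri]{Ri} C.~M.~Ringel, {\it Representations of $K$-species and bimodules},
J. Algebra 41 (1976).

\bibitem[Sc]{Sc} A.~Schofield, {\it Universal localisations of hereditary rings},
arXiv:0708.0257.

\bibitem[St]{St} G.~Stevenson, {\it Subcategories of singularity categories via
tensor actions}, Compos. Math. 150 (2014).

\bibitem[Ta1]{Ta1} R.~Takahashi, {\it Classifying thick subcategories of the stable
category of Cohen--Macaulay modules}, Adv. Math. 225 (2010).

\bibitem[Ta2]{Ta2} R.~Takahashi, {\it Dominant local rings and subcategory
classification}, Int. Math. Res. Not. (2023).

\bibitem[We]{We} J.~Weyman, {\it On the structure of free resolutions of length 3},
J. Algebra 126 (1989).

\bibitem[Zh]{Zh} J.~J.~Zhang, {\it Non-Noetherian regular rings of dimension 2},
Proc. Amer. Math. Soc. 126 (1998).

\end{thebibliography}

\end{document}
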